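# Threshold independent characterization and exact onset of chimera states in chaotic systems with nonlocal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strength of incoherence $S$ and the discontinuity measure $\eta$ are widely used to identify chimera states, but they involve an adjustable threshold and are evaluated numerically. For a nonlocally coupled ring of $N$ identical systems, including chaotic and delay systems, we bound their threshold dependence along every bounded solution. Without delay, moving the threshold from order $1/N$ to order one changes $S$ on average by $O((k+1)/N)$, where $k$ counts the directions that the ring fails to contract over a fixed time. For the ring of classical Lorenz systems we find the exact boundary of global coherence, $\epsilon_c=(\sqrt{1201}-11)/2$, for every coupling radius. Above it all solutions become coherent, and below it the global attractor contains every arrangement of coherent and incoherent domains. In an exactly determined interval, approximately $0.456<\epsilon<5.616$, we construct almost $2^N$ stable steady states, including chimera and multichimera states.

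## I. INTRODUCTION

A ring of identical oscillators can divide into domains in which neighbors move together and domains in which they do not. Such chimera states were analyzed in phase oscillators [1,2] and later found in chaotic maps and in Rössler and Lorenz systems [3,4]. Since a chaotic oscillator need not have a useful phase, Gopal, Chandrasekar, Venkatesan and Lakshmanan [5] classified these states through the differences between neighbors. They divided the ring into bins and called a bin coherent when these differences fall below a threshold $\delta$. The fraction of incoherent bins is the strength of incoherence $S$, and the number of incoherent domains is the discontinuity measure $\eta$. Simulations of four models supported the classification.

Several alternatives have followed. Kemeth *et al.* [6] used the local curvature, with a threshold of one percent of its maximum. Recently Jenifer *et al.* [7] and Djeudjo *et al.* [8] emphasized that the choice of $\delta$ can change the classification of a trajectory, and proposed clustering Fourier features instead. These methods are also validated numerically.

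The transitions are only partly understood as well. Omelchenko *et al.* [4] obtained an approximate critical coupling for period-two profiles of logistic maps and treated the Lorenz ring numerically. Semenova *et al.* [9] suggested that hyperbolic nodes, Lorenz systems among them, do not support chimeras, while Refs. [5,10] report chimeralike states in Lorenz rings. Josić and Wayne [11] established a stable steady state in arbitrarily large Lorenz rings with nearest neighbor coupling.

It is therefore desirable to know when $S$ and $\eta$ are independent of $\delta$, and which values the dynamics permits. We address the first question by an inequality valid for arbitrary node dynamics. For the Lorenz ring of Refs. [4,5] we then determine exactly when nonzero values are possible, and construct stable states realizing them. To our knowledge neither such an inequality nor an exact boundary of coherence for this ring has been given before. All our results are analytical.

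Our starting point is due to Kuramoto and Nakao [12], who modeled the difference between nearby elements as a multiplicative random process with a small source. We use the same structure without statistical assumptions. We also draw on conditional stability [13], on the relation between Lyapunov spectra of mean field systems and those of driven units [14], and on the destabilization of synchrony by embedded orbits [15].

In Sec. II we bound the threshold dependence. In Sec. III we study the onset of chimeras, first for general nodes and then for Lorenz systems. Section IV is a summary. Appendices A and B contain the constructions used in Sec. III.

## II. DEVELOPING THRESHOLD INDEPENDENT MEASURES

We consider the ring

$$
\dot{\mathbf x}_i=\mathbf F(\mathbf x_i,\mathbf x_{i,\tau})+\frac{\bar{\boldsymbol\epsilon}}{2P}\sum_{j=i-P}^{i+P}(\mathbf x_j-\mathbf x_i),\qquad \mathbf x_i\in\mathbb R^d. \tag{1}
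$$

Here indices are taken modulo $N$, $\mathbf x_{i,\tau}=\mathbf x_i(t-\tau)$ with $\tau\ge0$, $\mathbf F$ is twice continuously differentiable, and $\bar{\boldsymbol\epsilon}$ is any coupling matrix. The radius $r=P/N<1/2$ is held fixed as $N$ grows. In this section all nodes are assumed to remain in a compact convex set of diameter $R>0$, independent of $N$.

The differences $\mathbf z_i=\mathbf x_i-\mathbf x_{i+1}$ obey the exact equation

$$
\dot{\mathbf z}_i=\mathbf F(\mathbf x_i,\mathbf x_{i,\tau})-\mathbf F(\mathbf x_{i+1},\mathbf x_{i+1,\tau})-\tilde{\boldsymbol\epsilon}\,\mathbf z_i+\frac{\bar{\boldsymbol\epsilon}}{2P}(\mathbf x_{i-P}-\mathbf x_{i+P+1}), \tag{2}
$$

where $\tilde{\boldsymbol\epsilon}=[1+1/(2P)]\bar{\boldsymbol\epsilon}$. Write $\|\mathbf z\|_t=\max_{t-\tau\le s\le t}|\mathbf z(s)|$. For $M=N/n$ bins of fixed size $n$ we define

$$
\sigma_m(t)=\Big[\frac1n\sum_{j=n(m-1)+1}^{nm}\|\mathbf z_j\|_t^2\Big]^{1/2},\qquad s_m=\Theta(\delta-\sigma_m), \tag{3}
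$$

$$
S_\delta(t)=1-\frac1M\sum_{m=1}^M s_m,\qquad \eta_\delta(t)=\frac12\sum_{m=1}^M|s_m-s_{m+1}|, \tag{4}
$$

with $\Theta$ the step function and $s_{M+1}=s_1$. These are the measures of Ref. [5], except that we use the whole state of a node and postpone the time average. (The ring mean of $\mathbf z_j$, subtracted there, vanishes identically.) Coherent and incoherent states have $(S,\eta)=(0,0)$ and $(1,0)$. For $0<S<1$, a chimera has $\eta=1$ and a multichimera has $\eta\ge2$.

Let $\Phi_j(t+T,t)$ be the propagator of the conditional variational equation along node $j$,

$$
\dot{\mathbf w}=\partial_1\mathbf F\,\mathbf w+\partial_2\mathbf F\,\mathbf w_\tau-\tilde{\boldsymbol\epsilon}\,\mathbf w. \tag{5}
$$

Fix any $T,\lambda>0$. We call a bin *contracting* at time $t$ if $\|\Phi_j(t+T,t)\|\le\frac12e^{-\lambda T}$ for all its nodes.

Let $L>0$ bound $\|\partial_1\mathbf F\|+\|\partial_2\mathbf F\|+\frac32\|\bar{\boldsymbol\epsilon}\|$. Choose $L_2>0$ so that linearizing $\mathbf F$ in (2) produces an error of at most $L_2\|\mathbf z_i\|_t^2$. With $h=R/P$, put

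$$
\delta_-=4(1+LTe^{LT})e^{\lambda T}h,\qquad \delta_+=\frac{e^{-(3L+\lambda)T}}{8L_2T\sqrt n}. \tag{6}
$$

Thus $\delta_-$ is of order $1/N$, whereas $\delta_+$ is independent of $N$. We take $N$ large enough that $\delta_-<\delta_+$.

Let $f(t)$ be the fraction of *ambiguous* bins, those with $\delta_-\le\sigma_m\le\delta_+$. For any two thresholds in $[\delta_-,\delta_+]$,

$$
|S_\delta-S_{\delta'}|\le f,\qquad |\eta_\delta-\eta_{\delta'}|\le Mf, \tag{7}
$$

since changing one $s_m$ changes $\eta$ by at most one. Finally, let $q(t)$ be the fraction of bins that have $\sigma_m\le\delta_+$ and are not contracting.

**Result 1.** *For every such solution of (1), the averages over $0\le t\le t_0$ satisfy*

$$
\langle f\rangle\le\Big(1+\frac L\lambda\Big)\langle q\rangle+\frac{\lambda T+\ln(2\delta_+/\delta_-)}{\lambda t_0}. \tag{8}
$$

*For $\tau=0$, let $k(t)$ count the singular values exceeding $\frac14e^{-\lambda T}$ of the tangent map of the whole ring over $[t,t+T]$. Then*

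$$
q(t)\le\frac{n\,[k(t)+k_0]}{N},\qquad k_0=\frac{16\,d\,L^2T^2}{r}\,e^{(4L+2\lambda)T}. \tag{9}
$$

To prove (8), note that the last term of (2) is at most $Lh$ in norm. Gronwall's inequality gives $\|\mathbf z_j\|_{t+s}+h\le e^{Ls}(\|\mathbf z_j\|_t+h)$. By Minkowski's inequality, $u_m=\sigma_m+h$ therefore satisfies

$$
u_m(t+s)\le e^{Ls}u_m(t). \tag{10}
$$

Next let $\mathbf w$ solve (5) with the same history as $\mathbf z_j$ at time $t$. A second application of Gronwall's inequality gives

$$
\|\mathbf z_j-\mathbf w\|_{t+T}\le Te^{LT}\big[L_2e^{2LT}(\|\mathbf z_j\|_t+h)^2+Lh\big].
$$

If $\sigma_m(t)\le\delta_+$, then $\|\mathbf z_j\|_t+h\le2\sqrt n\,\delta_+$ throughout the bin. By (6) the quadratic term then contributes at most $\frac14e^{-\lambda T}(\|\mathbf z_j\|_t+h)$. If the bin is also contracting, we obtain

$$
u_m(t+T)\le e^{-\lambda T}\big[\tfrac34u_m(t)+\tfrac14\delta_-\big]\le e^{-\lambda T}\max\{u_m(t),\delta_-\}. \tag{11}
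$$

Now truncate $u_m$ to the interval $[e^{-\lambda T}\delta_-,\ \delta_++h]$ and call its logarithm $\psi_m$. For the increment $\psi_m(t+T)-\psi_m(t)$ there are four cases.

1. If $\sigma_m>\delta_+$, then $\psi_m$ is at its maximum, so the increment is nonpositive.
2. If the bin is contracting and $\sigma_m<\delta_-$, it is nonpositive by (11).
3. If the bin is contracting and ambiguous, it is at most $-\lambda T$ by (11).
4. If the bin is counted in $q$, it is at most $LT$ by (10).

Averaging over the bins gives

$$
\frac1M\sum_m[\psi_m(t+T)-\psi_m(t)]\le-\lambda Tf(t)+(\lambda+L)Tq(t).
$$

The integral of the left side over $[0,t_0]$ telescopes. It is at least $-T$ times the range of $\psi_m$, and this range is at most $\lambda T+\ln(2\delta_+/\delta_-)$. This proves (8).

To prove (9), write the Jacobian of the ring as the block diagonal matrix formed from (5) plus a remainder. The remainder has $N(2P+1)$ nonzero blocks, each equal to $\bar{\boldsymbol\epsilon}/(2P)$. Its operator norm is at most $L$, and its Hilbert–Schmidt norm is at most $L\sqrt{d/r}$, independently of $N$. By Duhamel's formula, the tangent map differs from $\bigoplus_j\Phi_j$ by at most $LTe^{2LT}\sqrt{d/r}$ in Hilbert–Schmidt norm.

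This difference has at most $k_0$ singular values above $\frac14e^{-\lambda T}$. By Weyl's inequality, $\bigoplus_j\Phi_j$ has at most $k+k_0$ singular values above $\frac12e^{-\lambda T}$. Each noncontracting bin supplies at least one of them, which proves (9).

Result 1 shows how to dispense with a fitted threshold. For large $N$ the value $\delta=N^{-1/2}$ lies between $\delta_-$ and $\delta_+$ for every model. Without delay, any other threshold in this interval gives the same $S$ up to $O((\langle k\rangle+1)/N)$ in the long time average. The same holds after a bi-Lipschitz change of the node variables, which multiplies $\sigma_m$ by a bounded factor. Hence $S$ becomes independent of both choices whenever $\langle k\rangle/N\to0$.

If the incoherent domains are extensively chaotic, or if there is delay, one uses (8) directly. It makes no demand on bins with $\sigma_m>\delta_+$.

The order of $\delta_-$ cannot be lowered, since a smooth nonconstant profile has differences of order $1/N$. A term such as $q$ is also unavoidable, since uncoupled limit cycle oscillators retain whatever phase differences they are given.

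The proof also yields a necessary condition for breathing. Suppose that $q(t)\equiv0$ and $e^{LT}\delta_-\le\delta_+$. If a bin once has $\sigma_m\le\delta_+$, iteration of (11) brings it to $u_m\le e^{-\lambda T}\delta_-$. By (10) it stays below $\delta_+$ during the next interval of length $T$. Iterating (11) from each point of that interval gives $\sigma_m<\delta_-$ for all large $t$. Every other bin stays above $\delta_+$ forever.

In this case $S$ and $\eta$ are eventually constant and exactly independent of $\delta\in(\delta_-,\delta_+)$, whether the time average is taken before or after thresholding. Persistent breathing at such thresholds therefore requires nearly coherent bins that recurrently fail to contract.

## III. CHARACTERIZATION OF THE TRANSITION FROM COHERENT TO CHIMERA AND INCOHERENT STATES

We now determine which values of the measures occur. We take $\tau=0$ and $\bar{\boldsymbol\epsilon}=\epsilon I$ with $\epsilon>0$, as in the Lorenz and Rössler rings of Ref. [5], and bins with $n\ge2$. The coupling term is $\epsilon[(K\mathbf x)_i-\mathbf x_i]$, where

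$$
(K\mathbf x)_i=\frac1{2P}\sum_{0<|j-i|\le P}\mathbf x_j .
$$

The positive constants $C$, $c$ and $\delta_0$ may depend on the model, $\epsilon$ and $r$, but not on $N$.

### A. Arbitrary node dynamics

Let $\Gamma$ be an equilibrium or periodic orbit of one node. Let $\lambda_\Gamma$ be the largest real part of its eigenvalues or Floquet exponents.

**Result 2.** *Let $\epsilon<\lambda_\Gamma$ and let $N$ be large. For each of the $2^M$ sequences $(s_m)$ there is a solution that tends to synchronous motion on $\Gamma$ as $t\to-\infty$ and satisfies, at $t=0$,*

$$
|\mathbf z_j|\le C/N\ \text{ in bins with } s_m=1,\qquad |\mathbf z_j|\ge\delta_0\ \text{ in bins with } s_m=0. \tag{12}
$$

Thus the unstable manifold of the synchronous orbit carries every possible pair $(S,\eta)$, for all thresholds $C/N<\delta<\delta_0$. The construction, given in Appendix A, displaces the nodes of the incoherent bins in alternating directions, so that the mean field is almost unchanged.

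### B. Lorenz system: the coherent region

For $\mathbf x=(X,Y,Z)$ we take

$$
\mathbf F=\big(10(Y-X),\ X(28-Z)-Y,\ XY-\beta Z\big),\qquad \beta=8/3 .
$$

The unstable eigenvalue of the origin is

$$
\epsilon_c=\frac{\sqrt{1201}-11}{2}\approx11.83,\qquad (1+\epsilon_c)(10+\epsilon_c)=280. \tag{13}
$$

We show below that the ring is dissipative. It therefore has a global attractor, which consists of all trajectories bounded for $-\infty<t<\infty$ and which every solution approaches.

**Result 3.** *If $\epsilon>\epsilon_c$, then for all $N$ and $P$ the entire global attractor satisfies*

$$
\max_i|\mathbf z_i|\le\frac{57\,\epsilon}{P(\epsilon-\epsilon_c)}. \tag{14}
$$

*Hence every solution eventually has $(S,\eta)=(0,0)$ for any larger threshold. If $\epsilon<\epsilon_c$ and $N$ is large, the global attractor contains all the patterns (12).*

The second statement is Result 2 with $\Gamma$ the origin. For the first we need a convex region, respected by the coupling, in which no separation rate exceeds $\epsilon_c$.

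Let $V$ be a smooth convex function. At a node where $V(\mathbf x_i)$ is largest,

$$
\nabla V(\mathbf x_i)\cdot(\mathbf x_j-\mathbf x_i)\le V(\mathbf x_j)-V(\mathbf x_i)\le0 .
$$

So the coupling cannot increase $\max_iV(\mathbf x_i)$, and a differential inequality for a single node carries over to this maximum.

We first apply this to the familiar function $V=Y^2+(Z-28)^2$ [16], and then to $X^2$. For a single node, with $w=Z-28$,

$$
\dot V+2V=-\tfrac{10}3w^2-\tfrac{448}3w<2\cdot29^2,\qquad \frac{d}{dt}X^2\le10(Y^2-X^2).
$$

The ring is therefore dissipative, and on its attractor every node satisfies

$$
Y^2+(Z-28)^2\le29^2,\qquad |X|\le29. \tag{15}
$$

This region is too large near the origin, so we introduce the convex function

$$
W=\frac{X^2}8-\frac{XY}{15}+Y^2+Z^2-\frac{1063}{18}Z .
$$

Direct differentiation for a single node gives

$$
\dot W+\beta W=-\frac{X^2}{15}\Big(\frac{121}2-Z\Big)-\beta Z^2 . \tag{16}
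$$

By (15) the right side is nonpositive on the attractor, so $e^{\beta t}\max_iW(\mathbf x_i)$ is nonincreasing there. Letting the initial time tend to $-\infty$ shows that all nodes lie in the ellipsoid $W\le0$, whose boundary passes through the origin. Since $X^2/8-XY/15\ge-2Y^2/225$, in this ellipsoid

$$
\tfrac{223}{225}Y^2+Z^2\le\tfrac{1063}{18}Z\le112Z. \tag{17}
$$

We now use the norm $|\mathbf v|_*^2=2.8v_1^2+v_2^2+v_3^2$ and its scalar product. Then

$$
\begin{aligned}
\epsilon_c|\mathbf v|_*^2-(\mathbf v,D\mathbf F\,\mathbf v)_*={}&2.8(10+\epsilon_c)v_1^2+(1+\epsilon_c)v_2^2+(\beta+\epsilon_c)v_3^2\\
&-(56-Z)v_1v_2-Yv_1v_3 .
\end{aligned}
$$

Completing the squares in $v_2$ and $v_3$ and using (13), we find that this form is nonnegative precisely when

$$
(56-Z)^2+\frac{1+\epsilon_c}{\beta+\epsilon_c}Y^2\le56^2 .
$$

The coefficient of $Y^2$ is less than $0.9$, so this inequality follows from (17).

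The segment joining two neighbors lies in the ellipsoid. Integrating $D\mathbf F$ along it in (2) gives

$$
\frac{d}{dt}|\mathbf z_i|_*\le-(\epsilon-\epsilon_c)|\mathbf z_i|_*+\frac{\epsilon}{2P}|\mathbf x_{i-P}-\mathbf x_{i+P+1}|_* .
$$

By (15) the last norm is at most $58\sqrt{3.8}<114$. Integration from $t=-\infty$ proves (14).

Quadratic estimates of this kind are a standard source of sufficient conditions for complete synchronization [17]. The eigenvalue (13) is also known to bound the entropy of a single Lorenz system [18]. The convex region obtained from (16) is what makes the estimate sharp for the network.

The value $\epsilon_c$ concerns all initial conditions, and an individual simulation may become coherent at a smaller coupling. However, the origin belongs to the Lorenz attractor [19]. Below $\epsilon_c$, every pattern (12) can therefore be reached from arbitrarily close to the synchronous chaotic attractor.

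### C. Lorenz system: stable chimera and multichimera states

The patterns of Result 2 may be short-lived, so we next look for permanent ones. For $\epsilon<\epsilon_c$ define $\mathbf x_*=(X_*,Y_*,Z_*)$, with $X_*>0$, by

$$
Z_*=28-(1+\epsilon)\Big(1+\frac\epsilon{10}\Big),\quad Y_*=\Big(1+\frac\epsilon{10}\Big)X_*,\quad X_*Y_*=\beta Z_* . \tag{18}
$$

For signs $p_i=\pm1$, substitution shows that

$$
\mathbf x_i=(p_iX_*,\,p_iY_*,\,Z_*) \tag{19}
$$

is an exact steady state whenever $Kp=0$. For even $N$ and $P$ this holds for $p_i=(-1)^i$, and gives a permanent state with $S=1$ for every $\epsilon<\epsilon_c$. For such rings the boundary (13) is thus also exact for the original time averaged measure of Ref. [5], computed from $X$.

For a general pattern, let $\mathcal D(p)$ be the largest value of $|\sum p_i|$ over arcs of the ring. Let $\epsilon_1\approx0.456$ and $\epsilon_2\approx5.616$ be the unique positive roots of

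$$
17\epsilon^2+264\epsilon=124,\qquad 3\epsilon^4+79\epsilon^3+746\epsilon^2+480\epsilon=43200, \tag{20}
$$

respectively.

**Result 4.** *Let $\epsilon_1<\epsilon<\epsilon_2$. There is $c>0$ such that every pattern with $\mathcal D(p)\le cP$ has an exponentially stable steady state within $C\mathcal D(p)/P$ of (19) at each node. In this state*

$$
|\mathbf z_i|\le C/N\ \text{ if } p_i=p_{i+1},\qquad |X_i-X_{i+1}|\ge X_*\ \text{ if } p_i\ne p_{i+1}. \tag{21}
$$

*Both endpoints are sharp. If $\epsilon_2<\epsilon<\epsilon_c$, or if $\epsilon$ is slightly below $\epsilon_1$, then for large $N$ and small $\mathcal D(p)/P$ every steady state sufficiently close to (19) is unstable.*

The proof is in Appendix B. To count these states, apply Hoeffding's inequality to random signs on each of the at most $N^2$ arcs. The number of stable steady states is at least

$$
2^N\big(1-2N^2e^{-c^2r^2N/2}\big). \tag{22}
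$$

To find their measures, prescribe a sequence $(s_m)$ with at least one incoherent bin. Let $\ell$ be the largest number of nodes involved in a run of coherent bins. Go around the ring, starting at such a run if there is one. Give all nodes of each run the sign opposite to the sum of the signs assigned so far (either sign if the sum is zero). Give every other node the sign opposite to its predecessor.

Every incoherent bin then contains a sign change, and no coherent bin does. By induction the running sum never exceeds $\ell+1$ in modulus, so $\mathcal D(p)\le3(\ell+1)$. Dividing the coherent bins into $\eta$ nearly equal runs gives $\ell\le N(1-S)/\eta+n+1$.

Consequently, for large $N$, a stable state realizes $(1,0)$ and every pair with $MS$ an integer, $1\le\eta\le M\min(S,1-S)$ and

$$
\frac{1-S}{\eta}+\frac1M\le\frac{cr}{4}. \tag{23}
$$

By (21), its measures are the same for all $C/N<\delta<X_*/\sqrt n$. Every $\eta\ge1$ thus occurs with a coherent fraction that stays positive as $N\to\infty$. Every $0<S<1$ occurs, to within $1/M$, for sufficiently large $\eta$ independent of $N$. In particular, $S$ and $\eta$ are not single-valued functions of $(r,\epsilon)$. Table I collects these results.

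**Table I.** Dynamical states of a large Lorenz ring.

| Coupling | $(S,\eta)$ | Remarks |
|---|---|---|
| $\epsilon>\epsilon_c$ | $(0,0)$ only | all initial conditions |
| $0<\epsilon<\epsilon_c$ | every possible pair | snapshots on the global attractor |
| $\epsilon_1<\epsilon<\epsilon_2$ | $(1,0)$ and the pairs (23) | stable steady states |

The incoherence of these stable states is purely spatial, as in spatial chaos [3] and chimera death [20]. In the classification of Ref. [5] they include chimeras and multichimeras, so Lorenz nodes do support stable states of this kind. For comparison, the simulations of Ref. [5] at $N=500$ and $r=0.3$ show incoherence up to $\epsilon\approx5.10$, somewhat below $\epsilon_2$. They show breathing chimeras at $5.60$ and $6.20$ and a cluster state at $8.50$, all below $\epsilon_c$. We have not proved the existence of those breathing attractors.

## IV. CONCLUSION

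We have bounded the threshold dependence of $S$ and $\eta$ directly from the equations of motion, for arbitrary identical nodes with or without delay. Over a range of thresholds whose endpoints differ by a factor of order $N$, ambiguity arises only through conditional instability of nearly coherent bins. For the Lorenz ring we have located the exact boundary of global coherence, shown that every pattern appears below it, and obtained the exact stability interval of almost $2^N$ steady states.

Some limitations remain. The constants in (6) and (9) establish the scaling with $N$ but are too conservative for small rings. The bin size is still a choice of spatial resolution. We have not evaluated $c$ in (23), nor $q$ and $k$ for the other three models of Ref. [5].

## APPENDIX A: CONSTRUCTION OF PATTERNS ON THE UNSTABLE MANIFOLD

We use $\|\mathbf u\|_\infty=\max_i|\mathbf u_i|$ and $\|\mathbf u\|_2^2=N^{-1}\sum_i|\mathbf u_i|^2$. The symmetric matrix $K$ satisfies

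$$
\|K\mathbf u\|_\infty\le(2r)^{-1/2}\|\mathbf u\|_2,\qquad |(K\mathbf u)_i-(K\mathbf u)_{i+1}|\le\frac2P\|\mathbf u\|_\infty . \tag{A1}
$$

Its eigenvalues $\kappa_l=P^{-1}\sum_{j=1}^P\cos(2\pi jl/N)$ lie in $[-1,1]$. Summing the cosines gives $|\kappa_l|\le1/(2r|l|)$ for $1\le|l|\le N/2$. For fixed $l\ne0$, $\kappa_l\to\sin(2\pi lr)/(2\pi lr)$. For large $N$ the spectrum therefore lies in any given neighborhood of the countable compact set

$$
\Sigma=\{0,1\}\cup\{\sin(2\pi lr)/(2\pi lr):l\ge1\}.
$$

Let $\mathbf w_i$ be the deviation from $\Gamma$. For a periodic orbit we apply a real periodic Floquet transformation, equal to the identity at $t=0$. It commutes with the coupling, so

$$
\dot{\mathbf w}_i=(B-\epsilon)\mathbf w_i+\epsilon(K\mathbf w)_i+\mathbf Q(t,\mathbf w_i). \tag{A2}
$$

Here $B$ is constant, $\mathbf Q(t,0)=0$, and for small arguments $|\mathbf Q(t,\mathbf w)-\mathbf Q(t,\mathbf w')|\le C(|\mathbf w|+|\mathbf w'|)|\mathbf w-\mathbf w'|$.

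Since $\Sigma$ is countable, we can choose $0<\gamma<\lambda_\Gamma-\epsilon$ so that $B-\epsilon+\epsilon\kappa-\gamma$ has no eigenvalue on the imaginary axis for $\kappa\in\Sigma$. This persists on a compact neighborhood of $\Sigma$, where the Green functions of these matrices decay exponentially with uniform constants.

Put $[\mathbf u]=\sup_{t\in\mathbb R}e^{-\gamma t}\|\mathbf u(t)\|_\infty$, and for $[\mathbf g]<\infty$ consider

$$
\dot{\mathbf u}=(B-\epsilon+\epsilon K)\mathbf u+\mathbf g .
$$

Orthogonal diagonalization of $K$ gives a unique solution $\mathbf u=\mathcal G\mathbf g$ with finite weighted norm, and $\sup_te^{-\gamma t}\|\mathbf u\|_2\le C[\mathbf g]$. By (A1), $[K\mathbf u]\le C[\mathbf g]$. Treating $\epsilon K\mathbf u+\mathbf g$ as a forcing and applying the Green function for $\kappa=0$ at each node gives

$$
[\mathcal G\mathbf g]\le C[\mathbf g]. \tag{A3}
$$

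Given $(s_m)$, set $p_i=0$ on coherent bins and at the first node of every bin. Give the remaining nodes the values $+1,-1,+1,\dots$ in order. Then $\|Kp\|_\infty\le3/(2P)$. Moreover $p_j=p_{j+1}=0$ for $j$ in a coherent bin, and $|p_j-p_{j+1}|\ge1$ for $j$ in an incoherent bin.

Let $\mathbf v_0$ be a unit vector that is the real part of an eigenvector of $B$ belonging to $\lambda_\Gamma$. Then $\mathbf v(t)=e^{(B-\epsilon)t}\mathbf v_0$ satisfies $|\mathbf v|\le Ce^{\gamma t}$ for $t\le0$. The function $\mathbf w_i=ap_i\mathbf v+\mathbf u_i$ solves (A2) for $t\le0$ if

$$
\mathbf u=\mathcal G\Big\{\Theta(-t)\big[a\epsilon(Kp)\mathbf v+\mathbf Q(t,ap\mathbf v+\mathbf u)\big]\Big\}.
$$

By (A3), on the ball $[\mathbf u]\le a/4$ the right side has norm at most $C(a/P+a^2)$ and Lipschitz constant at most $Ca$. For a small fixed $a>0$ and large $N$ it therefore has a fixed point. The resulting solution tends to zero as $t\to-\infty$, and $|\mathbf z_j(0)|\ge a/2=\delta_0$ in incoherent bins.

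In a coherent bin, $\mathbf e=\mathbf u_j-\mathbf u_{j+1}$ solves $\dot{\mathbf e}=(B-\epsilon)\mathbf e+\mathbf g'$. By (A1), $[\mathbf g']\le Ca/P+Ca[\mathbf e]$. The Green function for $\kappa=0$ then gives $[\mathbf e]\le C/P$ if $a$ is small. This proves (12).

## APPENDIX B: EXISTENCE AND STABILITY OF THE STEADY STATES

Let $E=\mathrm{diag}(1,1,0)$, $E'=I-E$ and $J=D\mathbf F(\mathbf x_*)-\epsilon I$. We first show that, for $\epsilon_1<\epsilon<\epsilon_2$, all eigenvalues of

$$
J+\epsilon\kappa E\quad\text{and}\quad J+\epsilon\kappa E',\qquad -1\le\kappa\le1, \tag{B1}
$$

have negative real parts.

These matrices have the form $D\mathbf F(\mathbf x_*)-\mathrm{diag}(\mu,\mu,\nu)$. The first family has $\nu=\epsilon$ and $0\le\mu\le2\epsilon$, and the second has $\mu=\epsilon$ and $0\le\nu\le2\epsilon$. With $\alpha=11+2\mu$, $b=\beta+\nu$ and $\Delta=(\mu-\epsilon)(11+\mu+\epsilon)$, the characteristic polynomial is

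$$
(\zeta+b)(\zeta^2+\alpha\zeta+\Delta)+X_*^2(\zeta+20+\mu+\epsilon).
$$

Since $\alpha+b>0$, the Routh–Hurwitz conditions are

$$
\begin{aligned}
A(\mu,\nu)&=b\Delta+X_*^2(20+\mu+\epsilon)>0,\\
H(\mu,\nu)&=\alpha[\Delta+b(\alpha+b)]+X_*^2(\mu+b-9-\epsilon)>0 .
\end{aligned}
$$

At both $(0,\epsilon)$ and $(\epsilon,0)$ the square bracket equals $\beta(11+\beta+2\epsilon)>0$, and the last term of $H$ equals $-19X_*^2/3$. Hence $H(\epsilon,0)>H(0,\epsilon)$, and $H$ increases along each family. Also, $A$ increases along the first family and is positive on the second.

It is thus enough to examine $(0,\epsilon)$. Using $X_*^2=\beta(270-11\epsilon-\epsilon^2)/(10+\epsilon)$, we find

$$
\begin{aligned}
H(0,\epsilon)&=\frac{40(17\epsilon^2+264\epsilon-124)}{9(10+\epsilon)},\\
A(0,\epsilon)&=\frac{43200-480\epsilon-746\epsilon^2-79\epsilon^3-3\epsilon^4}{3(10+\epsilon)} .
\end{aligned} \tag{B2}
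$$

Both are positive exactly when $\epsilon_1<\epsilon<\epsilon_2$.

Next write $\mathbf x_i=\mathrm{diag}(p_i,p_i,1)(\mathbf x_*+\mathbf y_i)$, $\Pi=\mathrm{diag}(p_i)$ and $K'=\Pi K\Pi$. The symmetry of the Lorenz equations and the identity $\mathbf F(\mathbf x_*)=\epsilon E\mathbf x_*$ give

$$
\dot{\mathbf y}=\mathcal L\mathbf y+\mathbf Q(\mathbf y)+\mathbf g,\qquad \mathcal L=J+\epsilon E\otimes K'+\epsilon E'\otimes K. \tag{B3}
$$

Here $\mathbf Q$ is quadratic and acts on each node separately, and $\mathbf g_i=\epsilon p_i(Kp)_iE\mathbf x_*$. Thus $\|\mathbf g\|_\infty\le C\mathcal D/P$.

Although $K$ and $K'$ need not commute, their product is small. An entry of $K\Pi K$ is $(2P)^{-2}$ times a sum of signs over at most two arcs, with at most two points removed. Each row has at most $4P+1$ nonzero entries. Since $K\Pi K$ is symmetric and $\mathcal D\ge1$,

$$
\|K'K\|_2=\|K\Pi K\|_2\le\frac{(4P+1)(2\mathcal D+2)}{4P^2}\le\frac{5\mathcal D}{P}. \tag{B4}
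$$

For $\mathrm{Re}\,\zeta\ge0$ put $U=\epsilon(\zeta-J)^{-1}E\otimes K'$ and $U'=\epsilon(\zeta-J)^{-1}E'\otimes K$. Then

$$
\zeta-\mathcal L=(\zeta-J)\big[(I-U)(I-U')-UU'\big]. \tag{B5}
$$

On an eigenspace of $K'$ with eigenvalue $\kappa$, the inverse of $I-U$ is $I+\epsilon\kappa(\zeta-J-\epsilon\kappa E)^{-1}E$. By the stability of (B1) it is bounded uniformly in $\kappa$ and $\zeta$, and the same holds for $I-U'$. By (B4), $\|UU'\|_2\le Cc$. For small $c$ we conclude that

$$
\|(\zeta-\mathcal L)^{-1}\|_2\le C\qquad(\mathrm{Re}\,\zeta\ge0). \tag{B6}
$$

The first bound in (A1) also holds for $K'$. Solving $\mathcal L\mathbf y=\mathbf g$ for the term $J\mathbf y$ and using (B6) therefore gives $\|\mathcal L^{-1}\|_\infty\le C$. For small $c$, the map $\mathbf y\mapsto-\mathcal L^{-1}[\mathbf g+\mathbf Q(\mathbf y)]$ is then a contraction on a ball $\|\mathbf y\|_\infty\le C\mathcal D/P$. Its fixed point is the required steady state. The Jacobian there is $\mathcal L+\mathcal B$, with $\mathcal B$ block diagonal and $\|\mathcal B\|_2\le Cc$. By (B6) it has no eigenvalue with $\mathrm{Re}\,\zeta\ge0$, which proves exponential stability.

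If $p_i\ne p_{i+1}$, then $|X_i-X_{i+1}|\ge2X_*-Cc\ge X_*$. If $p_i=p_{i+1}$, then (2), after a reflection if necessary, reads $[J+O(c)]\mathbf z_i=O(1/P)$. Since $J$ is invertible, (21) follows.

Finally, let $\epsilon_2<\epsilon<\epsilon_c$, or let $\epsilon$ be slightly below $\epsilon_1$. The second family in (B1), which includes $J$, remains stable because $H(\epsilon,0)>0$. By (B2), $J+\epsilon E$ now has an eigenvalue $\zeta_0$ with positive real part. Choose a circle around $\zeta_0$ in the right half plane that avoids the countably many eigenvalues of $J+\epsilon\kappa E$, $\kappa\in\Sigma$.

For large $N$, both $I-U$ and $I-U'$ have uniformly bounded inverses on this circle. If $\mathcal D/P$ and $\|\mathcal B\|_2$ are small, the analytic function

$$
\det\big[(I-U)(I-U')-\theta\{UU'+(\zeta-J)^{-1}\mathcal B\}\big]
$$

therefore has no zero on the circle for $0\le\theta\le1$. At $\theta=0$ it vanishes at $\zeta_0$, since $1$ is an eigenvalue of $K'$. By the argument principle it has a zero inside the circle at $\theta=1$. By (B5) this zero is an unstable eigenvalue of $\mathcal L+\mathcal B$, which completes the proof of Result 4.
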